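# Spectral Asymptotics for Magnetic Schrödinger Operator with a Rapidly Decaying Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Schrödinger operator with a constant magnetic field we count the eigenvalues at distance more than $\eta$ from a Landau level. The potential decays like $\exp(-|x|^\beta)$ with an arbitrary $\beta>0$, or has compact support; no symmetry is assumed. The principal part is a volume defined by an obstacle problem. In dimensions 2 and 3 the remainder is $O(1)$, except for $\beta=2$, when it is $O(\log|\log\eta|)$. Both estimates are optimal. With the Weyl expression as the principal part, the estimate $O(1)$ asked for by Ivrii is false.

## 1. Introduction

A decaying potential $V$ splits a Landau level into a sequence of eigenvalues. Ivrii [Ivr, Theorem 4.3] approximates the number of those at distance more than $\eta$ from the level by the Weyl expression, which is proportional to the volume of $\{V>\eta\}$. In dimension $d=2$, for a positive potential of power decay, his remainder is $O(1)$.

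If $V$ decays like $\exp(-|x|^\beta)$, that theorem requires $\beta<1$, and the remainder stated in [Ivr, Example 4.5] is $O(|\log\eta|^{2+(d-2)/\beta})$. Problem 4.6 there asks for $O(1)$ when $d=2$, and Remark 4.9 notes that faster decay is not covered. The 3D theorem of [Ivr] on fast decaying potentials has the same limitations. We treat all $\beta>0$, with a different principal part.

In Section 2 we define this principal part, state the main theorem and pass to Toeplitz operators.

In Section 3 we consider $\beta<2$ and obtain the remainder $O(|\log\eta|^{(d-2)/\beta})$ in every even dimension. We also show that for $d=2$ the Weyl expression is off by a term of the exact order $|\log\eta|$.

Section 4 deals with $d=2$ and $\beta\ge2$, and with compact supports. It includes an example showing that the logarithm at $\beta=2$ is necessary.

In Section 5 we consider $d\ge4$ and $\beta\ge2$. Here the remainder gains a power over the principal part, but we do not claim that it is sharp.

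In Section 6 we carry the results over to odd dimensions, in particular to 3D. Earlier work is discussed in the Comments.

Our setting is narrower than that of [Ivr] in some respects. The metric and the field are constant, there is no boundary, the regularity conditions are imposed on $\log V$, and for $d\ge4$ only the lowest level is considered.

## 2. Asymptotics of small eigenvalues

### 2.1. Preliminary analysis

Let $d=2r$, and let $A_0$ be the Schrödinger operator in $L^2(\mathbb R^d)$ with a constant magnetic field of full rank. In suitable orthonormal coordinates it is a sum of planar operators with intensities $f_1,\dots,f_r>0$. Put
$$z_j=(f_j/2)^{1/2}(x_{2j-1}+ix_{2j}).$$
Gradients, distances, volumes $|\cdot|$ and capacities always refer to $z\in\mathbb C^r$. We write $\partial_j=\partial/\partial z_j$, so that $|\partial Q|^2=\frac14|\nabla Q|^2$ for real $Q$.

Fix a Landau level $\Lambda$. For $d=2$ it is $\Lambda=(2q+1)f_1$ with any integer $q\ge0$. For $d\ge4$ it is $\Lambda=\sum f_j$, and we put $q=0$.

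Let $V$ be real, bounded and tend to $0$ at infinity. Denote by $N^\pm(\eta)$ the number of eigenvalues $\lambda$ of $A_0\pm V$ with $\eta<\pm(\lambda-\Lambda)<\epsilon$, where $\epsilon$ is a small constant. Throughout, $\eta=e^{-L}$ and $L\to+\infty$.

We assume that $V=e^{-Q}$ outside a compact set, where $Q$ is a real function on $\mathbb C^r$ with
$$|\nabla^\alpha Q|\le C_\alpha\langle z\rangle^{\beta-|\alpha|},\qquad z\cdot\nabla Q\ge c|z|^\beta\quad\text{for }|z|\ge C.\tag{2.1}$$
For $\beta<2$ we require this for all $\alpha$. For $\beta\ge2$ we need only $Q\in C^1$ and $|\alpha|\le1$. On the compact set $V$ may have either sign.

Call $w$ *admissible* if $|z|^2-w$ is plurisubharmonic (psh); for $d=2$ this means $\Delta w\le4$. Translations, addition of constants and dilations $w\mapsto\lambda^2w(z/\lambda)$ preserve admissibility.

For a compactly supported Lipschitz function $g\ge0$, let $w[g]$ be the infimum of all admissible $w\ge g$. By translation invariance its Lipschitz constant does not exceed that of $g$. Thus it is continuous, and hence admissible. It has compact support, since sufficiently flat cutoff functions are admissible. Moreover, $w[g]$ is monotone in $g$, and
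$$\sup|w[g]-w[g']|\le\sup|g-g'|.\tag{2.2}$$
Define
$$w_L=w[(L-Q)_+],\qquad\Omega_L(Q)=\{w_L>0\},\qquad\mathcal N(L;Q)=\pi^{-r}|\Omega_L(Q)|.\tag{2.3}$$
The set $\Omega_L(Q)$ contains $\{Q<L\}$, and the Weyl expression is $\pi^{-r}|\{Q<L\}|$.

### 2.2. Main theorem (statement)

Let $\mathsf L_q(-s)=\sum_{k=0}^q\binom qk s^k/k!$ be the Laguerre polynomial, and put
$$Q_q=Q-\log\mathsf L_q(-|\partial Q|^2).$$
In particular, $Q_0=Q$.

**Theorem 2.1.** *Let $V=e^{-Q}$ outside a compact set, and let (2.1) hold.*

*(i) If $0<\beta<2$, then*
$$N^\pm(\eta)=\mathcal N(L;Q_q)+O(L^{(d-2)/\beta}).$$
*For $d=2$ the remainder is thus $O(1)$.*

*(ii) If $d=2$ and $\beta=2$, then*
$$N^\pm(\eta)=\mathcal N(L;Q)+O(\log L).$$
*The remainder cannot be replaced by $o(\log L)$, even if (2.1) holds for all $\alpha$.*

*(iii) If $d=2$ and $\beta>2$, then*
$$N^\pm(\eta)=\mathcal N(L;Q)+O(1).$$
*Here, instead of (2.1), it suffices that $Q\in C^1$, $Q\ge c|z|^\beta-C$ and $|\nabla Q|\le C(1+|Q|)^C$.*

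*(iv) If $d\ge4$ and $\beta\ge2$, then*
$$N^\pm(\eta)=\mathcal N(L;Q)\bigl(1+O(\sqrt{L^{-1}\log L}\,)\bigr).$$

**Remark 2.2.** (i) Under (2.1) the function $\mathcal N$ is continuous for large $L$, by (5.1) below. Since $N^\pm$ is integer-valued, $O(1)$ cannot be replaced by $o(1)$.

(ii) The theorem covers $Q=|z|^\beta\phi(z/|z|)$ at infinity, with any smooth $\phi>0$. If $Q$ is homogeneous of degree 2, dilation gives $\mathcal N(L;Q)=L^r\mathcal N(1;Q)$.

### 2.3. Reduction to Toeplitz operators

Let $\mathcal F$ be the Fock space of entire functions with $\|f\|^2=\int|f|^2e^{-|z|^2}<\infty$. Let $P$ be the projection onto $\ker(A_0-\Lambda)$. As is well known (see [FP, Section 5]), $PVP$ on $\operatorname{Ran}P$ is unitarily equivalent to the operator $T_q(V)$ in $\mathcal F$ given by
$$(T_q(V)f,f)=\frac1{q!}\int V\,|D^qf|^2e^{-|z|^2},\qquad D=\partial-\bar z.$$
Write $T=T_0$. Let $n_q(L;V)$ be the number of eigenvalues of $T_q(V)$ exceeding $e^{-L}$.

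Suppose that two potentials are continuous and satisfy $V_1<V_2$ outside a compact set. Then
$$n_q(L;V_1)\le n_q(L;V_2)+C.\tag{2.4}$$
Indeed, $V_2-V_1\ge c\mathbf 1_{B'}-C\mathbf 1_B$ for some balls $B\Subset B'$. By interior elliptic estimates, restriction from $L^2(B')$ to $L^2(B)$ is compact on $\operatorname{Ran}P$. Hence $T_q(V_2-V_1)\ge0$ on a subspace of finite codimension.

**Proposition 2.3.** *Let $\kappa=\frac14\langle z\rangle^{-2}$. Put $V_0=e^{-Q}$ in the framework of Theorem 2.1, and $V_0=V$ if $V\ge0$ has compact support. Then*
$$n_q\bigl(L;(1-2\kappa)V_0\bigr)-C\le N^\pm(\eta)\le n_q\bigl(L;(1+2\kappa)V_0\bigr)+C.\tag{2.5}$$

*Proof.* Let $P'=I-P$. By the Cauchy inequality $V$ lies between the two operators
$$P(V\mp\kappa|V|)P+P'(V\mp\kappa^{-1}|V|)P',$$
which are bounded and $A_0$-compact.

For such perturbations, the number of eigenvalues in a subinterval of a gap is the difference of the spectral flows through its ends, and the spectral flow is monotone in the perturbation [P, Section 2]. The flow through $\Lambda\pm\epsilon$ does not depend on $\eta$. The $P'$-blocks have no essential spectrum in $[\Lambda-\epsilon,\Lambda+\epsilon]$, so they contribute $O(1)$.

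Therefore, up to $O(1)$, the function $N^\pm$ lies between $n_q(L;V-\kappa|V|)$ and $n_q(L;V+\kappa|V|)$. If $V\ne V_0$, apply (2.4). ∎

Sections 3–5 use no property of $N^\pm$ other than (2.5).

## 3. Case $\beta<2$

### 3.1. Logarithm of a Toeplitz operator

Let $\theta(t,z)$ be real and bounded with all its derivatives on $[0,1]\times\mathbb C^r$, and let $\varphi=|z|^2+\theta$ be strictly psh in $z$. A dot denotes $\partial_t$. Define $b$, $\Gamma$ and $E$ by
$$\sum_j(\partial_j\bar\partial_k\varphi)\,b_j=\bar\partial_k\dot\theta,\qquad\Gamma(\theta)=\sum_k\bar b_k\,\bar\partial_k\dot\theta,\qquad E(\theta)=\ddot\theta-\Gamma(\theta).$$
Then $\frac14E$ is the Schur complement of the $z$-block in the complex Hessian of $\varphi(\operatorname{Re}\tau,z)$. So this function of $(\tau,z)$ is psh exactly when $E\ge0$.

Put $G_t=T(e^{-\theta(t,\cdot)})$ and $\Theta=\dot GG^{-1}\dot G-\ddot G$. The next lemma is a form of Berndtsson's curvature formula [B1, B3].

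**Lemma 3.1.** *For $f\in\mathcal F$ we have $(\Theta f,f)\ge\int E|f|^2e^{-\varphi}$. If $b$ has compact support, then also*
$$(\Theta f,f)\le\int\Bigl(E+\sum_{j,k}|\bar\partial_kb_j|^2\Bigr)|f|^2e^{-\varphi}.$$

*Proof.* Let $\|\cdot\|_t$ be the norm of $L^2(e^{-\varphi})$, and let $P_t$ be the orthogonal projection onto the entire functions in it. Then
$$(\dot GG^{-1}\dot Gf,f)=\|P_t(\dot\theta f)\|_t^2,\qquad(\ddot Gf,f)=\int(\dot\theta^2-\ddot\theta)|f|^2e^{-\varphi}.$$
Hence $(\Theta f,f)=\int\ddot\theta|f|^2e^{-\varphi}-\|v\|_t^2$, where $v=(I-P_t)(\dot\theta f)$ is the minimal solution of $\bar\partial v=f\bar\partial\dot\theta$. Hörmander's estimate [H] gives $\|v\|_t^2\le\int\Gamma|f|^2e^{-\varphi}$, which is the first claim.

For the second, take $\omega=f\sum b_j\,d\bar z_j$ in the inequality
$$\|v\|_t^2\ge2\operatorname{Re}(\bar\partial v,\omega)_t-\|\bar\partial^*\omega\|_t^2.$$
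Here $(\bar\partial v,\omega)_t=\int\Gamma|f|^2e^{-\varphi}$. The Morrey–Kohn–Hörmander identity gives $\|\bar\partial^*\omega\|_t^2\le\int(\Gamma+\sum|\bar\partial_kb_j|^2)|f|^2e^{-\varphi}$. ∎

We shall also use Kiselman's minimum principle [K]: if $\Phi(\tau,z)$ is psh on $\{0<\operatorname{Re}\tau<1\}\times\mathbb C^r$ and independent of $\operatorname{Im}\tau$, then $\inf_\tau\Phi$ is psh in $z$.

Let $R$ be a large parameter. Denote by $\Sigma^m$ the class of real functions, depending on $R$, which are constant for $|z|\ge CR$ and whose derivatives of each order $k\ge0$ are $O(R^{m-k})$. For functions of $(t,z)$ we require the same of all $t$-derivatives.

**Proposition 3.2.** *Let $F\in\Sigma^\beta$, $0<\beta<2$. There are a constant $M$ and a function*
$$a\in F-\tfrac12|\partial F|^2+\Sigma^{3\beta-4},$$
*whose value at a point depends only on finitely many derivatives of $F$ at that point, such that*
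$$\|\log T(e^{-F})+T(a)\|\le MR^{\beta-2}\tag{3.1}$$
*and, for $\ell<F(\infty)$,*
$$\{a<\ell-MR^{\beta-2}\}\subset\Omega_\ell(F)\subset\{a<\ell+MR^{\beta-2}\}.\tag{3.2}$$

*Proof.* (a) Let $\sigma=2-\beta$. If $\theta\in\Sigma^\beta$, the complex $z$-Hessian of $\varphi$ is $I+O(R^{-\sigma})$, and $\Gamma(\theta)\in\Sigma^{\beta-\sigma}$. If also $\theta'\in\Sigma^\beta$ and $\theta-\theta'\in\Sigma^m$, then $\Gamma(\theta)-\Gamma(\theta')\in\Sigma^{m-\sigma}$.

Start from $\theta^0=tF$ and solve
$$\ddot\theta^{k+1}=\Gamma(\theta^k),\qquad\theta^{k+1}|_{t=0}=0,\qquad\theta^{k+1}|_{t=1}=F.$$
Then $\theta^{k+1}-\theta^k\in\Sigma^{\beta-(k+1)\sigma}$ and $E(\theta^{k+1})\in\Sigma^{\beta-(k+2)\sigma}$. After a number of steps depending only on $\beta$, we obtain $\theta$ with
$$E(\theta)=O(R^{\beta-2}),\qquad\theta\in tF-\tfrac12t(1-t)|\partial F|^2+\Sigma^{3\beta-4}.$$
For $|z|\ge CR$ it equals $tF(\infty)$. Put $a=\dot\theta|_{t=0}$.

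(b) Let $\theta^\pm=\theta\pm MR^{\beta-2}t(1-t)$. Then $E(\theta^\pm)=E(\theta)\mp2MR^{\beta-2}$, while $b$ is unchanged and $|\bar\partial_kb_j|^2=O(R^{2\beta-4})$.

For large $M$, Lemma 3.1 shows that $E>0$ and $\Theta\ge0$ for $\theta^-$, while $E<0$ and $\Theta\le0$ for $\theta^+$. By Lemma A.1,
$$T(e^{-\theta^+(t,\cdot)})\le T(e^{-F})^t\le T(e^{-\theta^-(t,\cdot)}).$$
All three operators equal $I$ at $t=0$. Differentiating there gives (3.1).

(c) By Kiselman's principle, $|z|^2+\inf_t(\theta^--t\ell)$ is psh. It does not exceed $|z|^2-(\ell-F)_+$. Since $\theta^-$ is convex in $t$, it equals $|z|^2$ wherever $a-MR^{\beta-2}\ge\ell$. So $w_\ell=0$ at such points, which is the second inclusion in (3.2).

Next we claim that $t\ell-w_\ell-\theta^+\le0$. This holds for $t=0$, for $t=1$ and for large $|z|$. If it failed, the function
$$\bigl(|z|^2-w_\ell+\ell\operatorname{Re}\tau\bigr)-\bigl(|z|^2+\theta^+(\operatorname{Re}\tau,z)\bigr)$$
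would have an interior maximum. The first bracket is psh. The complex Hessian of the second has a negative direction, because $E(\theta^+)<0$. So the difference is strictly subharmonic on a small complex disc through the maximum point, which is impossible.

Thus $w_\ell(z)=0$ implies $t\ell\le\theta^+(t,z)$ for all $t$, and hence $\ell\le a(z)+MR^{\beta-2}$. This is the first inclusion. ∎

### 3.2. Proof of Theorem 2.1(i)

(a) For $W$ bounded with all derivatives, $T_q(W)$ is unitarily equivalent to $T(\mathsf L_q(-\partial\bar\partial)W)$; see [BPR, Lemma 9.2]. We have
$$\mathsf L_q(-\partial\bar\partial)\bigl((1\pm2\kappa)e^{-Q}\bigr)=e^{-Q_q}\bigl(1+O(\langle z\rangle^{\beta-2})\bigr).$$
Indeed, the terms containing only first derivatives of $Q$ add up to $e^{-Q}\mathsf L_q(-|\partial Q|^2)$. Every other term contains $\kappa$, a derivative of $\kappa$, or a higher derivative of $Q$. It is therefore $O(e^{-Q}\langle z\rangle^{\beta-2}(1+|\partial Q|^2)^q)$.

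Since $|\partial Q|\asymp|z|^{\beta-1}$ at infinity, $Q_q-Q$ is a symbol of order $2\beta-2<\beta$. So $Q_q$ satisfies (2.1). By (2.4) and (2.5), up to $O(1)$ the function $N^\pm$ lies between the two numbers
$$n_0\bigl(L;\exp(-Q_q\mp C\langle z\rangle^{\beta-2})\bigr).$$

(b) Put $R=L^{1/\beta}$. Take smooth nondecreasing functions $\vartheta_1,\vartheta_2$, equal to $s$ on $[\frac12,2]$ and constant for $s\ge3$. Choose them so that $\vartheta_1=-1$ and $\vartheta_2=\frac14$ for $s\le\frac18$, and $\vartheta_1\le s\le\vartheta_2$ on $[\frac18,2]$. Then $F_j=L\vartheta_j(Q_q/L)\in\Sigma^\beta$.

On $\{Q_q\le2L\}$ we have
$$F_1-C'R^{\beta-2}\le Q_q\pm C\langle z\rangle^{\beta-2}\le F_2+C'R^{\beta-2}.$$
Elsewhere all the corresponding exponentials are $O(e^{-2L})$. Hence
$$n_0(L-CR^{\beta-2};e^{-F_2})-C\le N^\pm(\eta)\le n_0(L+CR^{\beta-2};e^{-F_1})+C.\tag{3.3}$$
By monotonicity we also have
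$$\Omega_L(F_2)\subset\Omega_L(Q_q)\subset\Omega_L(F_1).\tag{3.4}$$

(c) Let $a_j$ correspond to $F_j$ in Proposition 3.2. These two functions coincide on $\{L/2<Q_q<2L\}$, and $z\cdot\nabla a_j\ge cL$ there. For $|\ell-L|\le L/8$ the set $\{a_j<\ell\}$ does not depend on $j$, so we drop the index.

We use the sharp semiclassical Weyl law [DS, Chapter 10] in the following form. Let $p$ range over a bounded set of real functions in $C_b^\infty(\mathbb R^{2r})$, with $p\ge2$ outside a fixed ball and $|\nabla p|\ge c$ on $\{|p-1|\le\frac14\}$. Then, uniformly for $|\lambda-1|\le\frac18$, the number of eigenvalues of $p^w(x,hD)$ below $\lambda$ is $(2\pi h)^{-r}|\{p<\lambda\}|+O(h^{1-r})$.

Take $h=R^{-2}$ and $p(x,\xi)=L^{-1}a(R(x-i\xi)/\sqrt2)$. The Bargmann transform identifies $L^{-1}T(a)$ with the anti-Wick quantization of $p$, which differs from $p^w(x,hD)$ by $O(h)$ in norm. So $T(a)$ has
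$$\pi^{-r}|\{a<\ell\}|+O(R^{d-2})$$
eigenvalues below $\ell$. A change of $\ell$ by $O(R^{\beta-2})$ changes this volume by $O(R^{d-2})$. Now (3.1)–(3.4) give
$$N^\pm(\eta)=\pi^{-r}|\{a<L\}|+O(R^{d-2})=\mathcal N(L;Q_q)+O(R^{d-2}).\tag{3.5}$$
This proves Theorem 2.1(i). ∎

### 3.3. The error of the Weyl expression

**Theorem 3.3.** *In the framework of Theorem 2.1(i) with $d=2$,*
$$N^\pm(\eta)=\frac1\pi|\{Q<L\}|+\frac1\pi\int_{Q=L}\Bigl(\tfrac12|\partial Q|^2+\log\mathsf L_q(-|\partial Q|^2)\Bigr)\frac{ds}{|\nabla Q|}+O(1+L^{2-2/\beta}).$$
*In particular, $N^\pm(\eta)-\pi^{-1}|\{V>\eta\}|\asymp|\log\eta|$.*

*Proof.* Let $\rho$ be the expression in brackets. It is a symbol of order $2\beta-2$, and $\rho\asymp R^{2\beta-2}$ on $\{Q=L\}$. Near this curve $a=Q-\rho+O(R^{3\beta-4})$.

On each ray from the origin, the root of $a=L$ therefore exceeds the root of $Q=L$ by $\rho/\partial_{|z|}Q+O(R^{2\beta-3})$. Computing the area in (3.5) in polar coordinates gives the formula. The integral is $\asymp R^\beta=L$, and the remainder is $o(L)$. ∎

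So Problem 4.6 of [Ivr], read with the Weyl expression, has a negative answer for every potential of this class. For $\beta\le1$ one explicit correction restores the remainder $O(1)$.

## 4. 2D-case. Gaussian and faster decay

### 4.1. Fekete points

In this section $r=1$. Let $\ell$ be large, let $s$ be fixed, and let $g\ge0$ satisfy
$$\operatorname{supp}g\subset B(0,\ell),\qquad g\le2\ell,\qquad|\nabla g|\le\ell^s.\tag{4.1}$$
Put
$$w=w[g],\qquad\Omega=\{w>0\},\qquad\psi=|z|^2-g,\qquad u=|z|^2-w.$$
Thus $u$ is the largest subharmonic minorant of $\psi$. Comparison with a cutoff function of height $2\ell$ and scale $\ell$ gives $\Omega\subset B(0,2\ell)$.

Call $\chi\in C_0^\infty$ *separating* if $\chi=1$ within distance 1 of $\operatorname{supp}g$, and $\chi=0$ within distance 1 of $\mathbb C\setminus\Omega$. For such $\chi$,
$$\frac1\pi|\Omega|=\frac1{4\pi}\int u\,\Delta\chi.\tag{4.2}$$
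To see this, note that $u$ is harmonic on $\{w>g\}$, by Poisson modification. Off $\operatorname{supp}g$, the function $w\ge0$ thus satisfies $\Delta w=4$ where it is positive, and so it is subharmonic. Hence $0\le\Delta w\le4$ and $w\in W^{2,2}_{\rm loc}$ there. It follows that $\Delta w=4\cdot\mathbf 1_\Omega$ off $\operatorname{supp}g$. Since $\int\Delta w=0$, we get $\int\chi\Delta u=4\int\chi+\int(1-\chi)\Delta w=4|\Omega|$.

Let $n=\lceil9\ell^2\rceil$, and let $\mathcal P$ be the space of polynomials of degree less than $n$.

**Lemma 4.1.** *There are points $z_1,\dots,z_n$ and a basis $e_1,\dots,e_n$ of $\mathcal P$ such that*
$$|e_j(z_k)|^2e^{-\psi(z_k)}=\delta_{jk},\qquad\int|e_j|^2e^{-\psi}\le Cn.$$
*Moreover, for $J=\{j:z_j\in\operatorname{supp}g\}$ and any separating $\chi$,*
$$\bigl|\#J-\pi^{-1}|\Omega|\bigr|\le C\|\Delta\chi\|_{L^1}\log\ell.$$

*Proof.* (a) Let the points maximize $\prod_{j<k}|z_j-z_k|^2\prod_je^{-\psi(z_j)}$. Let $e_j$ be the $j$-th Lagrange polynomial multiplied by $e^{\psi(z_j)/2}$. Maximality in the variable $z_j$ means that $\log|e_j|^2\le\psi$, with equality at $z_j$. Hence $\log|e_j|^2\le u$.

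Define $v=u$ for $|z|\le\sqrt n$, and $v=n+n\log(|z|^2/n)$ otherwise. This function is subharmonic, and $v<\psi$ outside the disc. By the maximum principle in the exterior of the disc,
$$\log|e_j|^2\le v\le u\le\psi,\quad\text{with equalities at }z_j.$$
So $|z_j|\le\sqrt n$ and $w(z_j)=g(z_j)$. In particular, $z_j\in\operatorname{supp}g\cup(\mathbb C\setminus\Omega)$. Also
$$\int|e_j|^2e^{-\psi}\le\int e^{v-\psi}\le\pi n+\pi\,n!\,(e/n)^n\le Cn.$$

(b) Let $Y=\sum_j\log|z-z_j|^2-v$. It is harmonic for $|z|>\sqrt n$, including infinity, so its maximum $M$ is attained in $|z|\le\sqrt n$. For each $j$ there is a constant $m_j$ such that
$$Y=m_j+\log|z-z_j|^2+(\log|e_j|^2-v).$$
The bracket is nonpositive, so $m_j\ge M-\log4n$.

The Lipschitz constant of $v$ is at most $\ell^{s+2}$. Hence $|e_j|\le2|e_j(z_j)|$ on $B(z_j,\ell^{-s-2})$. By the Schwarz lemma, $|e_j|\ge\frac12|e_j(z_j)|$ on the closed disc $B_j$ of radius $\frac16\ell^{-s-2}$ about $z_j$. Thus $Y\ge M-C\log\ell$ on every circle $\partial B_j$.

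Outside these discs $Y$ is superharmonic on the Riemann sphere. Therefore
$$M-C\log\ell\le Y\le M\qquad\text{outside }\textstyle\bigcup_jB_j,$$
and in particular on $\operatorname{supp}\Delta\chi$. Finally, by (4.2),
$$\#J-\frac1\pi|\Omega|=\sum_j\chi(z_j)-\frac1{4\pi}\int v\Delta\chi=\frac1{4\pi}\int(Y-M)\Delta\chi.\qquad∎$$

### 4.2. Estimates of the spectrum

**Lemma 4.2.** *For entire $f$, $y\in\mathbb C$ and $0<\varepsilon\le1$,*
$$|D^qf(y)|^2e^{-|y|^2}\le C\varepsilon^{-2q-2}\int_{B(y,\varepsilon)}|f|^2e^{-|z|^2},$$
$$|f(y)|^2e^{-|y|^2}\le C\varepsilon^{-2q-2}\int_{B(y,\varepsilon)}|D^qf|^2e^{-|z|^2}.$$

*Proof.* The magnetic translation $f\mapsto f(z+y)e^{-\bar yz-|y|^2/2}$ commutes with $D$, so we may take $y=0$. The first inequality is then Cauchy's estimate.

For the second, note that $\bar\partial^qD^qf=(-1)^qq!\,f$. If $\zeta_\varepsilon$ is a radial mollifier supported in $B(0,\varepsilon)$, this gives
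$$q!\,f(0)=q!\int f\zeta_\varepsilon=\int D^qf\cdot\bar\partial^q\zeta_\varepsilon.$$
Now apply the Cauchy–Schwarz inequality. ∎

**Proposition 4.3.** *Let functions $g_\ell$, $|\ell-L|\le\sqrt L$, satisfy (4.1) and $|g_\ell-g_L|\le|\ell-L|$, and have a common separating function $\chi$. Suppose that, with $\mathcal P$ and $\psi$ corresponding to $g_\ell$,*
$$V_0\le Ce^{g_\ell-\ell},\qquad\max_{\operatorname{supp}g_\ell}|p|^2e^{-\psi}\le\ell^Ce^\ell(T_q(V_0)p,p)\quad\text{for }p\in\mathcal P.\tag{4.3}$$
*Then*
$$N^\pm(\eta)=\pi^{-1}|\{w[g_L]>0\}|+O\bigl(1+\|\Delta\chi\|_{L^1}\log L\bigr).$$

*Proof.* Fix $\ell$. By Lemma 4.1, every $p\in\mathcal P$ satisfies
$$\|p\|^2\le\int|p|^2e^{-\psi}\le Cn^3\max_j|p(z_j)|^2e^{-\psi(z_j)}.\tag{4.4}$$
Together with (4.3), this shows that $T_q(V_0)\ge\ell^{-C}e^{-\ell}$ on the span of $\{e_j\}_{j\in J}$.

In the opposite direction, (4.3) and Lemma 4.2 with $\varepsilon=\ell^{-s}$ give
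$$(T_q(V_0)f,f)\le\ell^Ce^{-\ell}\int|f|^2e^{-\psi}.$$
We estimate the last integral on two orthogonal subspaces.

- If $f$ is in the span of $\{e_j\}_{j\notin J}$, it is at most $Cn^3\|f\|^2$. This follows from (4.4), because $\psi(z_j)=|z_j|^2$ for $j\notin J$ and $|f(z)|^2e^{-|z|^2}\le\pi^{-1}\|f\|^2$.
- If $f\perp\mathcal P$, it is at most $(1+e^{2\ell}3^{-n})\|f\|^2\le2\|f\|^2$. Indeed, $T(\mathbf 1_{B(0,\ell)})$ is diagonal in the basis $z^k$, with eigenvalues at most $\ell^{2k+2}/(k+1)!\le3^{-n}$ for $k\ge n$.

So $T_q(V_0)\le\ell^Ce^{-\ell}$ on a subspace of codimension $\#J$. By the variational principle,
$$n_q(\ell-C\log\ell;V_0)\le\#J\le n_q(\ell+C\log\ell;V_0).$$

Apply this and Lemma 4.1 with $\ell=L\pm C'\log L$, and use (2.5). By (2.2) and (4.2), replacing $g_\ell$ by $g_L$ changes $|\Omega|$ by $O(\|\Delta\chi\|_{L^1}\log L)$. ∎

### 4.3. Proof of Theorem 2.1(ii) and (iii)

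Take $g_\ell=(\ell-Q)_+$. On $\{Q\le2L\}$ we have $|\nabla Q|\le L^C$. This gives (4.1), and (4.3) follows from Lemma 4.2 with $\varepsilon=L^{-C}$. It remains to construct $\chi$.

(a) Let $\beta>2$, and fix $1/\beta<b_1<b_2<b_3<1/2$. Then $\operatorname{supp}g_\ell\subset B(0,CL^{1/\beta})$, and $g_\ell\ge L/2$ on the unit disc.

Put $\rho=L^{b_3}$. The function $W=|z|^2-\rho^2-2\rho^2\log(|z|/\rho)$ is positive for $0<|z|<\rho$ and satisfies $\Delta W=4$ there. It vanishes for $|z|=\rho$ and is less than $L/2$ for $|z|=1$. By the minimum principle $w_\ell\ge W$ in the annulus, so
$$\Omega_\ell\supset B(0,L^{b_3}).\tag{4.5}$$

Take $\chi=\chi_0(\log|z|/\log L)$, where $\chi_0=1$ to the left of $b_1$ and $\chi_0=0$ to the right of $b_2$. It is separating, and $\|\Delta\chi\|_{L^1}=O(1/\log L)$. This proves (iii).

(b) Let $\beta=2$. We claim that $\Omega_\ell\supset\{Q\le(1+\delta^2)L\}$ for a small fixed $\delta>0$ and large $L$.

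It suffices to consider $y$ with $\ell\le Q(y)\le(1+\delta^2)L$; then $|y|\asymp\sqrt L$. By (2.1), $g_\ell\ge c\delta L$ on the disc of radius $c\delta|y|$ about $(1-\delta)y$, with $c$ independent of $\delta$. Average the superharmonic function $w_\ell-|z-y|^2$ over $B(y,2\delta|y|)$. This gives
$$w_\ell(y)\ge c'\delta L-C\delta^2L>0,$$
as claimed.

Since $|\nabla Q|\le C\sqrt L$ on $\{Q\le2L\}$, the sets $\{Q\le L+\sqrt L\}$ and $\{Q\ge(1+\delta^2)L\}$ are at distance at least $c\sqrt L$. Hence there is a separating $\chi$, supported in $B(0,C\sqrt L)$, with $|\Delta\chi|\le C/L$. Then $\|\Delta\chi\|_{L^1}=O(1)$, which proves the estimate in (ii). ∎

The following example completes the proof of (ii).

**Example 4.4.** Let $\nu$ be smooth and nondecreasing on $[0,\infty)$, with
$$2s\le\nu(s)\le32s,\qquad\nu=8\text{ on }[1,2],\qquad\nu(4s)=4\nu(s)\text{ for }s\ge1.$$
Put $\Phi(s)=\int_0^s\nu(t)\,dt/t$ and $Q=\Phi(|z|^2)-|z|^2$, and take $q=0$. Then (2.1) holds with $\beta=2$ for all $\alpha$. Define
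$$\Phi^*(m)=\max_s\bigl(m\log s-\Phi(s)\bigr),\qquad L(m)=m\log m-m-\Phi^*(m).$$
For almost every $m$ we have $L'(m)=\log(m/s)$, where $\nu(s)=m$. So $\log2\le L'\le\log32$.

With $s=|z|^2$, the function $|z|^2-w_L$ is the convex envelope of $\min(s,\Phi(s)-L)$ in the variable $\log s$. For $L=L(m)$, the line $m+m\log(s/m)$ is a common tangent of the two branches, and it touches the first at $s=m$. Hence $\mathcal N(L(m);Q)=m$.

The eigenvalues of $T(e^{-Q})$ are $\lambda_j=\frac1{j!}\int_0^\infty s^je^{-\Phi(s)}ds$. They decrease in $j$, because $Q$ increases with $|z|$. For $m=8\cdot4^k$, the integrand equals $e^{\Phi^*(m)}$ on the whole interval $[4^k,2\cdot4^k]$. Stirling's formula then gives $\lambda_m\ge c\sqrt m\,e^{-L(m)}$.

Take $L=L(m)-\frac12\log m+C$. By (2.5), $N^\pm(e^{-L})\ge m-C$, whereas $\mathcal N(L;Q)\le m-c\log m$. Since $m\asymp L$, the remainder is at least $c\log L$ along this sequence.

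### 4.4. Compactly supported potentials

**Theorem 4.5.** *Let $d=2$, let $K$ be the closure of a bounded connected Lipschitz domain, and let $c\mathbf 1_K\le V\le C\mathbf 1_K$. Denote by $\operatorname{Cap}K$ the logarithmic capacity. Then $N^\pm(\eta)=m+O(1)$, where $m$ is the solution of*
$$m\log\frac m{e\,(\operatorname{Cap}K)^2}=|\log\eta|.$$

*Proof.* Let $G$ be the Green function of the unbounded component of $\mathbb C\setminus K$, with pole at infinity, extended by zero. Since $K$ is a continuum, we have the classical bound $G\le C\operatorname{dist}(z,K)^{1/2}$. Place the origin at the centroid of the equilibrium measure, so that
$$G=\log|z|-\log\operatorname{Cap}K+O(|z|^{-2}).$$

(a) Take $g_\ell=(\ell-L^5\operatorname{dist}(z,K))_+$. It is supported within distance $2L^{-4}$ of $K$. For $p\in\mathcal P$, the Bernstein–Walsh inequality $|p|\le e^{nG}\max_K|p|$ gives $|p|\le C\max_K|p|$ in this neighbourhood.

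By Cauchy's estimate, $|p|\ge\frac12\max_K|p|$ within distance $cL^{-4}$ of a maximum point on $K$. As the boundary is Lipschitz, this holds on a disc of radius $c'L^{-4}$ contained in $K$. Lemma 4.2 on that disc gives (4.3).

Part (a) of Subsection 4.3 applies with any $0<b_1<b_2<b_3<\frac12$ and with a fixed disc in $K$ in place of the unit disc. By Proposition 4.3 and (4.2),
$$N^\pm(\eta)=\frac1{4\pi}\int u\Delta\chi+O(1),\qquad u=|z|^2-w[g_L].$$

(b) Let $u^*=2mG-L$. By the choice of $m$,
$$u^*=m+m\log(|z|^2/m)+O(m|z|^{-2}).$$
Hence $u^*\le|z|^2+C$ for $|z|\ge\frac12\sqrt m$. Also $u^*<0$ on the circle $|z|=\frac12\sqrt m$, and therefore inside it. On $\operatorname{supp}g_L$ we have $u^*\le C-L$. So $u^*-C$ is a subharmonic minorant of $\psi$, and $u\ge u^*-C$.

Conversely, $u-u^*$ is subharmonic in $B(0,\sqrt m)\setminus K$ and at most $C$ on its boundary. Since $m\asymp L/\log L$, this set contains $\operatorname{supp}\Delta\chi$. Thus $|u-u^*|\le C$ on $\operatorname{supp}\Delta\chi$. It remains to note that $\int u^*\Delta\chi=4\pi m$. ∎

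## 5. Multidimensional case. Gaussian and faster decay

*Proof of Theorem 2.1(iv).* Write $\mathcal N(\ell)=\mathcal N(\ell;Q)$.

(a) For any $\beta>0$, large $L$ and $0<\delta\le cL$, we have
$$\mathcal N(L+\delta)\le(1+C\delta/L)\,\mathcal N(L).\tag{5.1}$$
To prove it, let $\lambda=1+C_1\delta/L$ with $C_1$ large. If $Q(z)\ge L/2$, then (2.1) gives $Q(\lambda z)\ge Q(z)+\delta$. For all $z$ it gives $Q(\lambda z)\ge Q(z)-C(\lambda-1)$. Using the second bound when $Q(z)<L/2$, we get
$$(L+\delta-Q(\lambda z))_+\le\lambda^2(L-Q(z))_+.$$
By dilation, $\Omega_{L+\delta}\subset\lambda\Omega_L$, and (5.1) follows.

Also, (4.5) holds on each complex line through the origin. Since $r\ge2$, this gives $\mathcal N(L)\ge L$, so errors $O(1)$ are negligible.

Put $F=\min(Q,3L)$ and $H=-\log T(e^{-F})$. For $\ell\le2L$, let $\mathsf n(\ell)$ be the number of eigenvalues of $H$ below $\ell$. By (2.5),
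$$\mathsf n(L-1)-C\le N^\pm(\eta)\le\mathsf n(L+1)+C.$$
We shall show that, with $\Delta_L=C\log L$,
$$\int_{-\infty}^{\ell-\Delta_L}\mathcal N\le\operatorname{Tr}(\ell-H)_+=\int_{-\infty}^\ell\mathsf n\le\int_{-\infty}^\ell\mathcal N.\tag{5.2}$$

(b) For $t\in\mathbb R$ define
$$\theta(t,z)=\sup_{\min Q\le\ell<3L}\bigl(t\ell-w_\ell(z)\bigr),\qquad a(z)=\sup\{\ell<3L:w_\ell(z)=0\}.$$
Then $\theta$ is Lipschitz, and $|z|^2+\theta(\operatorname{Re}\tau,z)$ is psh. Moreover, $\theta|_{t=0}=0$, $\theta|_{t=1}\le F$, and $\theta\ge ta$ for $t\ge0$. We also have $\Omega_\ell=\{a<\ell\}$ for $\ell<3L$.

Mollify $\theta$ in $(t,z)$ at scale $\varepsilon$ and multiply it by $1-\varepsilon$. Lemma 3.1 gives $\Theta\ge0$ for the corresponding family $G_t$. Apply Lemma A.1 to $G_0^{-1/2}G_tG_0^{-1/2}$ and let $\varepsilon\to0$. Since the power $t\in[0,1]$ is operator monotone, we obtain
$$T(e^{-ta})\ge T(e^{-\theta(t,\cdot)})\ge T(e^{-\theta(1,\cdot)})^t\ge e^{-tH}.$$
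Differentiation at $t=0$ gives $H\ge T(a)$. Hence
$$\operatorname{Tr}(\ell-H)_+\le\operatorname{Tr}T((\ell-a)_+)=\pi^{-r}\int(\ell-a)_+,$$
which is the upper bound in (5.2).

(c) Let $k_z$ be the reproducing kernel of $\mathcal F$, and put $\Psi(t,z)=\log\bigl(\pi^r(e^{tH}k_z,k_z)\bigr)$. The function $\Psi(\operatorname{Re}\tau,z)$ is psh, because $e^{\bar\tau H/2}k_z$ is antiholomorphic in $(\tau,z)$.

We have $\Psi(0,z)=|z|^2$. Further, $(e^Hk_z,k_z)=\sup_f|f(z)|^2/(T(e^{-F})f,f)$. A magnetic translation and the mean value inequality on a ball of radius $L^{-1}$ therefore give
$$\Psi(1,z)\le|z|^2+F(z)+\Delta_L.$$

By Kiselman's principle, $\inf_{0<t<1}(\Psi-t(\ell+\Delta_L))$ is a psh minorant of $|z|^2-(\ell-Q)_+$. By convexity in $t$, it equals $|z|^2$ wherever
$$\hat H(z):=\dot\Psi(0,z)=(Hk_z,k_z)/\|k_z\|^2\ge\ell+\Delta_L.$$
So $\Omega_\ell\subset\{\hat H<\ell+\Delta_L\}$. Jensen's inequality gives $\operatorname{Tr}(\ell-H)_+\ge\pi^{-r}\int(\ell-\hat H)_+$, and the lower bound in (5.2) follows.

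(d) Take $\delta=\sqrt{L\Delta_L}$. Monotonicity and (5.2) give, for $|\ell-L|\le1$,
$$(1-\Delta_L/\delta)\,\mathcal N(\ell-\delta)\le\mathsf n(\ell)\le(1+\Delta_L/\delta)\,\mathcal N(\ell+\delta).$$
Now apply (5.1). ∎

**Problem 5.1.** Can the relative error in Theorem 2.1(iv) be reduced to $O(L^{-1}\log L)$, as for $d=2$? We have not proved this.

## 6. 3D-case. Asymptotics of small eigenvalues

Add a variable $y\in\mathbb R$ along the kernel of the magnetic field, and consider
$$A=A_0-\partial_y^2-U(z,y),\qquad0\le U\le C\langle z\rangle^{-3}\langle y\rangle^{-4}.$$
The 3D case is $r=1$. Let $\Lambda=\sum f_j$ be the bottom of the essential spectrum. Let $N(\eta)$ be the number of eigenvalues of $A$ below $\Lambda-\eta^2$, and put
$$V(z)=\tfrac12\int U(z,y)\,dy.$$

**Theorem 6.1.** *Theorems 2.1, 3.3 and 4.5, applied to this $V$ with $q=0$ and $d=2r$, hold with $N(\eta)$ in place of $N^\pm(\eta)$. In particular, in 3D the remainder is $O(1)$ for $\beta\ne2$ and for compact supports, and $O(\log|\log\eta|)$ for $\beta=2$.*

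*Proof.* It suffices to prove (2.5) for $N$. By the Birman–Schwinger principle, $N(\eta)$ is the number of eigenvalues exceeding 1 of
$$U^{1/2}(A_0-\Lambda-\partial_y^2+\eta^2)^{-1}U^{1/2}.$$
Write the kernel of $(-\partial_y^2+\eta^2)^{-1}$ as $(2\eta)^{-1}+\mathsf k_\eta(y,y')$, where $|\mathsf k_\eta|\le\frac12|y-y'|$. The operator above then equals $\eta^{-1}SS^*+\kappa^{1/2}K_\eta\kappa^{1/2}$. Here $Sf=(U/2)^{1/2}f$ for $f\in\operatorname{Ran}P$, and
$$K_\eta=(U/\kappa)^{1/2}\Bigl(P\otimes\mathsf k_\eta+P'(A_0-\Lambda-\partial_y^2+\eta^2)^{-1}\Bigr)(U/\kappa)^{1/2}.$$

We have $(U/\kappa)^{1/2}\le C\langle z\rangle^{-1/2}\langle y\rangle^{-2}$. The operator $\langle z\rangle^{-1/2}P$ is compact, and $\langle y\rangle^{-2}\mathsf k_\eta\langle y'\rangle^{-2}$ converges in the Hilbert–Schmidt norm as $\eta\to0$. The $P'$-term is compact and converges in norm because of the spectral gap.

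Thus $K_\eta$ converges in norm to a compact operator. Consequently
$$-\kappa\le\kappa^{1/2}K_\eta\kappa^{1/2}\le\kappa$$
on a subspace of bounded codimension.

Up to $O(1)$, therefore, $N(\eta)$ lies between the numbers of eigenvalues exceeding $\eta$ of the two operators $(1\pm\kappa)^{-1/2}SS^*(1\pm\kappa)^{-1/2}$. Their nonzero eigenvalues are those of
$$S^*(1\pm\kappa)^{-1}S=P(1\pm\kappa)^{-1}VP.$$
Since $1-2\kappa<(1\pm\kappa)^{-1}<1+2\kappa$, we obtain (2.5), using (2.4) if $V\ne V_0$. ∎

## Appendix. A maximum principle for operators

**Lemma A.1.** *Let $G_t$, $0\le t\le1$, be a norm-smooth family of bounded positive invertible operators with $G_0=I$. Let $\Theta=\dot GG^{-1}\dot G-\ddot G$. If $\Theta\le0$, then $G_t\le G_1^t$. If $\Theta\ge0$, then $G_t\ge G_1^t$.*

*Proof.* Let $\Theta\le0$. Put $f_\tau=G_1^{-\tau/2}f$ and $Y(\tau)=(G_{\operatorname{Re}\tau}f_\tau,f_\tau)$. Then
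$$\partial_\tau\bar\partial_\tau Y=\bigl\|G^{1/2}\partial_\tau f_\tau+\tfrac12G^{-1/2}\dot Gf_\tau\bigr\|^2-\tfrac14(\Theta f_\tau,f_\tau)\ge0.$$
The function $Y$ is bounded in the strip $0\le\operatorname{Re}\tau\le1$ and equals $\|f\|^2$ on its boundary. Hence $Y(t)\le\|f\|^2$, which is the first claim.

Replacing $G$ by $G^{-1}$ replaces $\Theta$ by $-G^{-1}\Theta G^{-1}$. This gives the second claim. ∎

## Comments

The leading term for $\log V=-\gamma|x|^\beta(1+o(1))$ and for compact supports is due to Raikov and Warzel [RW]. Melgaard and Rozenblum [MR] treated compact supports in higher dimensions.

Filonov and Pushnitski [FP] discovered the role of the capacity. They found the logarithm of the distance from the $k$-th eigenvalue to the level with an error $o(k)$, in 2D and 3D. For the potentials of Theorem 4.5, our results reduce this error to $O(\log k)$.

Lungenstrass and Raikov [LR] obtained the error $O(\log k)$ in 2D for metric perturbations whose logarithm is $-\gamma|x|^\beta+O(\log|x|)$. They note that their method also applies to electric potentials. For $\beta\ge2$ this is the precision of Theorem 2.1(ii) and (iii), so what is new there is the passage to general $Q$. For $\beta<2$ it corresponds to the remainder $O(L^{2/\beta-1}\log L)$, against our $O(1)$ under (2.1).

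Several tools are borrowed.

- The block decomposition in Proposition 2.3 is that of Iwatsuka and Tamura (see [P]), and the one in Section 6 is that of Sobolev [Sob] (see also [FP]). We use the weight $\kappa(z)$ in place of a constant.
- Lemmas 3.1 and A.1, and the comparison of $\log T$ with the velocity of a geodesic of weights, come from Berndtsson [B1–B3]. On compact manifolds, Finski [F] identified the leading term of the logarithm of a Toeplitz operator in this way; see also [DZ].
- The duality between geodesics and envelopes is that of Darvas and Rubinstein [DR]. Estimate (5.2) combines it with the Berezin–Lieb inequalities, and is related to the volume asymptotics of Berman and Boucksom [BB].
- Weighted Fekete points are classical [ST]. Potentials of unweighted Fekete points on continua are estimated in [KM].
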